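\documentclass[12pt,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Perturbation Theory to All Orders for an Ising Spin Quantum Computer\\ with Many Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a perturbation theory, with a rigorous remainder, for an Ising spin chain in a uniform field gradient driven by weak radio-frequency pulses. Earlier protocols for this system have errors that decrease as a power of the gradient or of the pulse duration. We give protocols whose errors decrease as a stretched exponential. The end qubits of a chain of $L$ spins are entangled with error probability ${\cal P}$ using a gradient of order $\log(L/{\cal P})$ and pulses of duration of order $\log^{3/2}(L/{\cal P})$. For almost every fixed gradient, any quantum circuit on a line of encoded qubits can be implemented with the time per gate and the number of spins per qubit polylogarithmic in the circuit size and the inverse error.
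\end{abstract}
\maketitle

In one class of solid-state quantum computers the spins interact permanently, a single radio-frequency (rf) field acts on all of them, and a field gradient allows one spin to be selected by its frequency. Each pulse then disturbs the other spins as well. Berman, Doolen, Kamenev and Tsifrinovich \cite{BDKT} estimated this effect in the lowest order for a protocol that entangles the ends of an Ising chain of $L$ spins. With the near-resonant transitions tuned away, their probability of unwanted states is
\begin{equation}\label{old}
{\cal P}\sim L\,(\Omega/\delta\omega)^2,
\end{equation}
where $\Omega$ is the Rabi frequency and $\delta\omega$ is the frequency step between neighbors. Universal gates with non-resonant errors of the same order were found in Ref.~\cite{method}, and an optimal choice of the gradient reduces these errors by one half \cite{minim}. The gradient or the pulse duration must therefore grow as $\sqrt{L/{\cal P}}$.

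For individually driven qubits, errors can be cancelled to a fixed order \cite{DP}, or to any order by sequences whose length is exponential in the order \cite{KLV}. For a globally driven Ising model with designed couplings and amplitude control only, Werner \cite{Werner}, building on Ref.~\cite{CP}, recently proved that circuits can be simulated with time and coupling strength polynomial in the circuit size and the inverse error.

In this Letter we keep the chain and the rf coupling of Ref.~\cite{BDKT}, use smooth pulses, and replace the power laws by powers of a logarithm. The results are Eq.~(\ref{res1}), for the entanglement of remote qubits, and Eq.~(\ref{res2}), for arbitrary circuits. We remove non-resonant transitions by the averaging method of prethermalization theory \cite{ADHH,EFKN,DV}, combined with flat switching as in adiabatic theory \cite{LRH}. This alone is not enough. In a uniform gradient many multi-spin transitions are \emph{exactly} resonant, and smoothness does not suppress them. Our main task is to avoid these resonances or to cancel them.

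{\it Dynamics of the driven chain.}
During one pulse the Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{j=0}^{L-1}\omega_jI^z_j-2J\sum_{j=0}^{L-2}I^z_jI^z_{j+1}
-\frac{\Omega(t)}2\sum_{j=0}^{L-1}\left[I_j^-e^{-i(\nu t+\varphi)}+{\rm h.c.}\right],
\end{equation}
with $\omega_j=\omega_0+j\,\delta\omega$ and $J>0$. The sign of $\delta\omega$ is arbitrary. We label basis states by the bits $x_j=1/2-I_j^z$ and write $X_j=2I_j^x$. A \emph{wall} is a bond with $x_j\ne x_{j+1}$, and its position is $j+1/2$. Let $W$ be the number of walls and, for a pulse aimed at spin $k$, let
\[
N=\sum_jx_j,\qquad D=\sum_j(j-k)x_j .
\]
A pulse of type $(k,s)$, where $s=0,\pm1,\pm2$, has frequency $\nu=\omega_k+sJ$. In the rotating frame, up to a constant,
\begin{equation}\label{K}
H=K+V_0(t),\qquad K=\delta\omega\,D+J(W-sN),\qquad V_0=-\frac{\Omega(t)}2\sum_jX_j .
\end{equation}
Propagators are taken in the interaction representation. A shift of the rf phase by $\chi$ conjugates a propagator by $Z(\chi)=e^{-i\chi N}$.

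We fix an integer $n<L$, the order of the theory, and assume throughout that it exceeds a suitable absolute constant. The letters $C,c$ denote positive absolute constants. A pulse of duration $T$ and area $\alpha$, $|\alpha|\le5$, has the shape
\begin{equation}\label{shape}
\Omega(t)=\frac{\alpha}{\tau}\sin^{2n}\frac{\pi t}T,\qquad
\frac T{2\sqrt n}\le\tau\equiv\int_0^T\sin^{2n}\frac{\pi t}T\,dt\le\frac T{\sqrt{\pi n}} .
\end{equation}
A transition confined to an interval of at most $n$ spins changes $W-sN$ by at most $4n$. If it changes $D$ or $W-sN$, its detuning is therefore at least
\begin{equation}\label{gamma}
\gamma=\min\left\{|p\,\delta\omega+qJ|:\ p,q\in\mathbb Z,\ (p,q)\ne(0,0),\ |q|\le4n\right\}.
\end{equation}
We assume $\gamma>0$. For example, $\gamma=J$ when $|\delta\omega|\ge(4n+1)J$.

{\it Elimination of non-resonant transitions.}
Let $g$ be a lower bound for the nonzero changes of $K$ in transitions confined to at most $n$ consecutive spins. We take $g=\gamma$, except for one detuned pulse introduced later. The small parameter is
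\begin{equation}\label{eta}
\eta=\frac{\sqrt n}{gT},\qquad e^{-n}\le\eta\le \frac cn .
\end{equation}

For an interval $A$ of spins, call an operator \emph{$A$-local} if it is built from arbitrary operators in $A$ and from $I^z$ of the spins adjacent to $A$ (compare Refs.~\cite{EFKN,DV}). Conjugation by $e^{iKu}$ preserves this property. An $A$-local and a $B$-local operator commute unless $A\cup B$ is an interval, and then their commutator is $(A\cup B)$-local. For a sum $\Phi=\sum_A\Phi_A(t)$ of local terms analytic in $t$, define
\[
\|\Phi\|_{\kappa,\rho}=\max_j\sum_{A\ni j}e^{\kappa|A|}\sup_{|{\rm Im}\,t|<\rho}\|\Phi_A(t)\| .
\]
An interval $B$ that contributes to a commutator with $\Phi_A$ contains one of at most $3|A|$ given sites, and $|A|e^{-\sigma|A|}\le1/(e\sigma)$. Hence $\|[\Phi,\Psi]\|_{\kappa-\sigma}\le12(e\sigma)^{-1}\|\Phi\|_\kappa\|\Psi\|_\kappa$ for $0<\sigma\le\kappa$. Applying this $r$ times, with $\sigma/r$ in place of $\sigma$, gives
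\begin{equation}\label{ad}
\frac1{r!}\|{\rm ad}_\Phi^r\Psi\|_{\kappa-\sigma}\le\left(12\|\Phi\|_\kappa/\sigma\right)^r\|\Psi\|_\kappa .
\end{equation}
We start at $\kappa=6$ and $\rho_0=T/(\pi\sqrt n)=1/(\pi\eta g)$. Since $|\sin z|^2\le e^{({\rm Im}\,z)^2}$, the norm of $V_0$ is $v_0\le C\eta g$.

Suppose the Hamiltonian has been brought to the form $K+G+V$, with $\|V\|=v\le v_0$ and $\|G\|+v\le2v_0$. Split $V=V^>+\bar V+\tilde V$. Here $V^>$ contains the terms with $|A|>n$, and $\bar V$ is the average of the other terms over the motion generated by $K$. Thus $\|\bar V\|\le v$ and $\|\tilde V\|\le2v$.

Let $h(E)=1/E$ for $|E|\ge g$ and $h(E)=E/g^2$ otherwise. Writing $h(E)=\int\hat h(u)e^{iEu}du$, we have $\|\hat h\|_1\le(\|h\|_2\|h'\|_2)^{1/2}<2/g$. Therefore
\[
S=\int\hat h(u)\,e^{iKu}(V-V^>)e^{-iKu}du
\]
satisfies $[K,S]=\tilde V$ and $\|S\|\le2v/g$. It is anti-Hermitian for real $t$ and $\alpha$. The substitution $\Psi\to e^S\Psi$ gives the Hamiltonian $K+(G+\bar V)+V'$, where
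\begin{equation}\label{step}
V'=V^>+\sum_{r\ge1}\frac{{\rm ad}_S^r(G+V)}{r!}-\sum_{r\ge1}\frac{{\rm ad}_S^r\tilde V}{(r+1)!}
+i\sum_{r\ge0}\frac{{\rm ad}_S^r\dot S}{(r+1)!}.
\end{equation}
Decrease $\kappa$ by $\sigma$ and $\rho$ by $\lambda$. If $24v/(g\sigma)\le1/2$, then Eq.~(\ref{ad}) and the Cauchy estimate for $\dot S$ yield
\begin{equation}\label{contr}
\|V'\|\le\left(e^{-\sigma n}+\frac{144\,v_0}{g\sigma}+\frac4{g\lambda}\right)v .
\end{equation}

We first make two steps with $\sigma=1$, $\lambda=\rho_0/4$, in which the bracket is at most $C\eta$. We then make $n$ steps with $\sigma=2/n$, $\lambda=\rho_0/(4n)$, in which it is at most $e^{-2}+Cn\eta\le1/2$. Since $v$ is at least halved in every step, the assumptions on $G$ and $V$ persist. We finish with $\kappa=2$ and $v\le C\eta^3g\,2^{-n}$. Dropping this last $V$ changes the propagator by at most $LTv\le L2^{-n}$.

The pulse has zeros of order $2n$ at $t=0$ and $t=T$, and each step (\ref{step}) lowers the order of these zeros by at most one. So every $S$ vanishes at both ends of the pulse. Since $G$ commutes with $K$, the exact propagator obeys
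\begin{equation}\label{main}
\Big\|U_{\rm pulse}-{\cal T}\exp\Big(-i\int_0^TG\,dt\Big)\Big\|\le L\,2^{-n},\qquad G=\sum_{|A|\le n}G_A .
\end{equation}
For a pulse $(k,s)$, each $G_A$ conserves both $D$ and $W-sN$, and
\begin{equation}\label{G}
G=-\frac{\Omega(t)}2PX_k+G',\qquad T\|G'\|_{\kappa=2}\le C\sqrt n\,\eta .
\end{equation}
Here $P$ projects on those states of the neighbors of spin $k$ for which its flip $0\to1$ changes $W$ by $s$. The estimates of $G$ hold also for complex $\alpha$, and $G$ is analytic in $\alpha$. Below we study the motion under $G$ and add the error (\ref{main}) once per pulse.

{\it Errors in entangling the end qubits.}
Call two basis states \emph{linked} if they differ only inside an interval of at most $n$ spins and have equal $D$ and equal $W-sN$. Only linked states are coupled by $G$. A state linked to no other is \emph{frozen} and only acquires a phase. (Such states are familiar in models that conserve the dipole moment \cite{frag}.) Two linked states that differ in spin $k$ alone and have no further links form a \emph{closed pair}.

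A closed pair can be rotated exactly. The terms $G_A$ that do not involve spin $k$ act on it as scalars. By Eq.~(\ref{G}), a pulse with $\alpha=\pi/2$ therefore acts, up to a phase, as $e^{i\pi X_k/4}+O(\sqrt n\,\eta)$. It tilts the $z$ axis of the Bloch sphere by an angle $\beta\in[\pi/3,2\pi/3]$. Two such pulses with an adjustable relative rf phase give any tilt from $0$ to $2\pi/3$. In particular they give $\beta$ and $\pi-\beta$, which a third pulse can turn into $0$ and $\pi$. By continuity three pulses give any tilt, and their common phase is still free. Thus three pulses realize any prescribed rotation of the pair, followed by a known $z$ rotation. Keeping track of $z$ rotations through rf phases is a standard device \cite{McKay}.

We need a route on which only closed pairs and frozen states occur. Carrying a short domain along the chain fails: for the pulse $(3,0)$, the state $|101000\dots\rangle$ is linked to $|110010\dots\rangle$. Instead we send two separate walls through the chain, each like the polarization wave of Ref.~\cite{LK}. We number the spins from the control qubit and put
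\[
a_k=1^k0^{L-k}\quad(0\le k\le L),\qquad b_k=1\,0^{k-1}1^{L-k}\quad(1\le k\le L-1),
\]
so that $a_0$ is the ground state, $a_L=b_1$ and $b_{L-1}=10\dots01$. The first rotation, of type $(0,1)$, creates an equal superposition of $a_0$ and $a_1$. The others are the inversions $a_k\to a_{k+1}$ for $k=1,\dots,L-1$, followed by $b_k\to b_{k+1}$ for $k=1,\dots,L-2$. They are of type $(k,0)$, except that $s=-1$ for $a_{L-1}\to a_L$ and $s=-2$ for $b_1\to b_2$.

All these pairs are closed, and $a_0$ is frozen after the first rotation, for the following reasons.

(i) The states $a_k$ and $a_{k+1}$ are the only minimizers of $D$.

(ii) The states $b_k$ and $b_{k+1}$ are the only maximizers of $D$ among the states with $x_0=1$. So it suffices to show that any state linked to them has $x_0=1$. For $k\ge2$ such a state has $W=2$, hence $x_0=x_{L-1}$, and a link cannot change both ends because $n<L$. For $k=1$, conservation of $W+2N$ means that $W$ is twice the number of zeros. This requires every zero to be isolated and away from the ends.

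(iii) For $s<0$, the state $a_0$ is the only one with $W-sN=0$. For $s=0$ the only other one is $a_L$, which is not linked to $a_0$ because $n<L$.

Under $G$ the protocol thus produces exactly $(e^{i\phi_1}|00\dots00\rangle+e^{i\phi_2}|10\dots01\rangle)/\sqrt2$, with phases determined by $G$. It uses $2L-2$ rotations, as does Ref.~\cite{BDKT}, and hence fewer than $6L$ pulses. By Eq.~(\ref{main}), the true state differs from this one by at most $6L^22^{-n}$ in norm. Taking $\eta=c/n$, we obtain our first result: the probability of unwanted states satisfies
\begin{equation}\label{res1}
\boxed{\ {\cal P}\le36L^4\,4^{-n}\quad\text{for pulses of duration}\quad T=Cn^{3/2}/\gamma .\ }
\end{equation}
Without the first rotation, the sequence implements the remote Control-Not operation of Ref.~\cite{BDKT}, with the same accuracy, on any superposition of $a_0$ and $a_1$.

{\it Encoded qubits and their rotations.}
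For general circuits we store each qubit at an interface between two domains, an idea also used in Ref.~\cite{CP}. Take $L\ge n^2+5n(m+1)$ and place $m$ qubits on the spins
\[
k_i=n^2+5ni,\qquad i=1,\dots,m .
\]
The remaining spins form uniform domains of alternating value, the last one consisting of zeros. Each qubit then carries one wall, at $k_i\pm1/2$.

We say that an interval $A$ \emph{touches} the bonds that have an end in $A$. For $s=0$, the term $G_A$ can only rearrange the walls that $A$ touches, keeping their number. Measure the positions of walls from $k$. For one wall at $w$, and for two consecutive walls at $w<w'$, we have up to additive constants
\begin{equation}\label{walls}
(N,D)=\pm\left(w,\tfrac12w^2\right),\qquad (N,D)=\pm\left(w'-w,\tfrac12(w'^2-w^2)\right).
\end{equation}
An isolated wall can therefore only jump from $w$ to $-w$. It is frozen if $|w|>n$, and the positions $w=\pm1/2$ form a closed pair.

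No $G_A$ involves two different spins $k_i$. So a pulse $(k_i,0)$ rotates qubit $i$ and gives each other qubit a $z$ rotation that does not depend on the rf phase. Three pulses implement any one-qubit gate up to known $z$ rotations, which we absorb in later gates. The $z$ rotations left at the end of the circuit can be removed by two inversions of each qubit. Their relative rf phase produces an arbitrary $z$ rotation, and their effect on the other qubits is known in advance.

To prepare the register from the ground state, we create the walls one at a time by inverting spin $0$ with pulses $(0,\pm1)$. Each wall is moved to its place by inversions of closed pairs, the farthest wall first. The creation step also involves a closed pair. Indeed, let $j_0$ be the first site of $A$. If $j_0<n^2$, all spins $j\ge1$ in $A$ are equal, and conservation of $D$ allows only spin $0$ to flip. If $j_0\ge n^2$, the inequality $|\Delta D-j_0\Delta N|<n^2$ forces $\Delta N=0$ and hence $\Delta W=0$. Such an $A$ touches at most one wall, which cannot move at fixed $N$. The preparation takes at most $3mL$ pulses.

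{\it Suppression of multi-spin resonances.}
A two-qubit gate requires two walls to approach each other. Resonances then appear, because $w'^2-w^2={\rm const}$ can have many solutions. Fix qubits $i$, $i+1$ and a spin $k$ with $k_i\le k\le k_{i+1}$. We construct a \emph{conditional flip}, which inverts spin $k$ if its neighbors differ and otherwise produces only phases. We use pulses $(k,0)$ and set
\[
M=n^4,\qquad\eta=c\,n^{-11/2},\qquad T=O(n^6/\gamma).
\]

First we confine the two walls to a window. Let $d$ be the larger of their distances from the segment $[k_i-\frac12,k_{i+1}+\frac12]$. The window consists of the positions allowed by $d\le2n$. Terms $G_A$ that touch the window do not involve the other qubits, and the remaining terms only give those qubits $z$ rotations. By Eq.~(\ref{G}), the terms that touch the window satisfy
\[
\sum_Ae^{2|A|}\int_0^T\|G'_A\|\,dt\le Cn^{3/2}\eta\le\zeta\equiv\frac1{100M},
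\]
if $c$ is small enough.

Restrict $G$ to $d\le2n$ and apply up to $10M$ pulses to a state with $d=0$. The term $PX_k$ commutes with $d$. The term $G'_A$ splits into $2|A|+1$ parts, each of norm at most $\|G'_A\|$ and each changing $d$ by a fixed integer of modulus at most $|A|$. Hence $\|e^dG'_Ae^{-d}\|\le3e^{2|A|}\|G'_A\|$, and $\|e^d\Psi\|\le e^{30M\zeta}<2$ at all times. Only states with $d>n$ are coupled to the outside of the window, so the restriction causes an error of at most $2e^{-n}$.

Now fix the value of $D$. By Eq.~(\ref{walls}), the states of this sector have \emph{distinct} values of $N$, which differ by at most $9n$. We measure $N$ from one of these values. The operator $Z(\chi)$, which is exact, thus distinguishes all the states. Moreover, $PX_k$ couples at most one pair in the sector. Indeed, a pair has either $w=\pm1/2$ or $w'=\pm1/2$, and the sign and size of $w'^2-w^2$ determine the case and the position of the other wall.

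Let $U(\alpha)$ be the restricted propagator in the sector for a pulse of area $\alpha$. With $\phi=1/(10n)$, consider the two-pulse cycle
\begin{equation}\label{cycle}
F=Z(\phi+\chi)\,U(-\alpha)\,Z(-\chi)\,U(\alpha+b).
\end{equation}
In a product of cycles the factors $Z$ amount to shifts of the rf phases and one final diagonal factor, which may be omitted. Let $F^0$ be the cycle with $G'$ dropped, so that $\|F-F^0\|\le2\zeta$. On unpaired states $F^0=Z(\phi)$.

We apply five stages of $M$ cycles each, numbered by $z=0,\dots,M-1$. Let $f(z)$ be proportional to $\int_0^z\sin^{2n}(\pi y/M)\,dy$, with $f(M)=1$. The first three stages are
\[
\begin{array}{c|ccc|c}
 &\alpha&\chi&b&F^0\text{ on the pair}\\ \hline
1&\pi f(z)&0&0&e^{-i\phi\sigma_z/2}\\
2&\pi&-\phi f(z)/2&0&e^{-i(\phi+2\chi)\sigma_z/2}\\
3&\pi&-\phi/2&\ b_*\sin^{2n}(\pi z/M)\ &e^{ib\sigma_x/2}
\end{array}
\]
Here $\sigma_z=2x_k-1$, $\sigma_x=X_k$, and we have omitted the factor $e^{-i\phi\bar N}$, where $\bar N$ is the mean of the two values of $N$ in the pair. We choose $b_*=O(\sqrt n/M)<\phi$ so that $\sum_zb=\pi$. Stages 4 and 5 repeat stages 2 and 1 with $f$ replaced by $1-f$.

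The product of all the $F^0$ inverts the pair exactly. The product $B$ of all the $F$ differs from it by at most $10M\zeta=1/10$. We now show that the transitions out of the pair, and out of each unpaired state, are exponentially small. This is a discrete adiabatic statement \cite{DKS,ACB}. We prove it directly, since we need its dependence on $n$.

Let block 1 be the pair or one unpaired state, and let block 2 be the rest of the sector. The eigenphases of $F^0$ on the pair stay within $\phi/2$ of $-\phi\bar N$, so the eigenphases of the two blocks are always at least $\phi$ apart. Within one stage, continue $F(z)$ to the complex $z$ at distance less than $n^{9/4}$ from $[0,M]$. Since $|f'|\le C\sqrt n/M$ there, $F(z)$ differs by $O(n^{-5/4})=o(\phi)$ from $F^0$ at the nearest point of $[0,M]$. Consequently the map
\[
{\cal L}Y=YF_{11}-F_{22}Y
\]
satisfies $\|{\cal L}^{-1}\|\le4/\phi$ in the Hilbert--Schmidt norm. The blocks $F_{12}$ and $F_{21}$ have rank at most two and norm $O(\zeta)$.

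We look for subspaces $\{(\xi,Y(z)\xi)\}$ that successive cycles carry into one another. The condition is ${\cal L}Y={\cal R}(Y)$, where
\[
{\cal R}(Y)=F_{21}-[Y(z+1)-Y(z)]F_{11}-Y(z+1)F_{12}Y(z).
\]
Put $Y_0=0$ and $Y_{r+1}={\cal L}^{-1}{\cal R}(Y_r)$, shrinking the complex neighborhood by $\lambda=n^{9/4}/(n+2)$ in each step. We have $\|Y_1\|\le1/2$. By induction and the Cauchy estimate, $\|Y_r\|\le1$ and
\[
\|Y_{r+1}-Y_r\|\le\frac C\phi\left(\frac1\lambda+\zeta\right)\|Y_r-Y_{r-1}\|\le\frac12\|Y_r-Y_{r-1}\| .
\]
Thus ${\cal R}(Y_n)-{\cal L}Y_n={\cal L}(Y_{n+1}-Y_n)=O(2^{-n})$. Since $F$ is unitary for real $z$, the distance of the state from the subspace defined by $Y_n$ grows by $O(2^{-n})$ per cycle.

It remains to join the stages. The value $Y_n(z)$ depends only on $F(z),\dots,F(z+n-1)$. For $z=0$ or $M$ these matrices differ from $F(z)$ by $O((\pi n/M)^{2n})$, and the recursion amplifies such differences by at most $(C/\phi)^{n+1}$. The product of these two factors is less than $2^{-n}$. So at a junction both values of $Y_n$ agree within $2^{-n}$ with the value for a constant $F$. At the very beginning and end, $F=Z(\phi)$ and this value is zero. Therefore $B$ maps block 1 into itself with an error $O(M2^{-n})$.

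Finally we sharpen the inversion by the iteration of Tycko and Pines \cite{TP}. Repeat $B$ five times, with rf phase shifts $0,0,2\pi/3,\pi/3,2\pi/3$. Up to a phase and the error just found, $B$ acts on the pair as a matrix in $SU(2)$ with diagonal entries $u,u^*$, where $|u|\le1/7$. A diagonal entry of the fivefold product contains only terms with one, three or five diagonal factors. The terms with one factor are proportional to
\[
u\,(e^{i\pi}+e^{i\pi/3}+e^{-i\pi/3})+u^*(e^{i\pi}+1)=0 .
\]
There are eleven other terms, so $|u|$ is replaced by at most $11|u|^3$. After $\lceil\log_3n\rceil$ iterations, $|u|\le2^{-n}$.

The whole sequence is the same for every sector. It contains at most $5n^{3/2}$ copies of $B$, that is, $O(n^{11/2})$ pulses. On every basis state with $d=0$ it implements the conditional flip, up to a phase, with an error $O(n^{11/2}L2^{-n})$.

{\it Errors in an arbitrary circuit.}
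If qubit $i$ is on spin $j\le k_{i+1}-3$, conditional flips of spin $j+1$ and then spin $j$ move it to spin $j+1$. We move it in this way to spin $k_{i+1}-2$, and later return it by the same flips in reverse order. This takes fewer than $20n$ flips and results in a diagonal gate on the two qubits.

In between, we apply pulses of frequency $\omega_k-\mu$, where $k=k_{i+1}-1$ is the spin between the qubits and $\mu=\gamma/(2n)$. Now $K=\delta\omega D+JW+\mu N$, and Eq.~(\ref{main}) holds with $g=\mu$ and $\eta=c/n$. Each $G_A$ conserves $D$, $W$ and $N$ separately, so by Eq.~(\ref{walls}) all states of the register are frozen. In the first step (\ref{step}) we have $\bar V=0$ and $V'=\frac12[S,V_0]+i\dot S+O(\eta^3\mu)$. Hence, up to terms of local norm $O(\eta^3\mu)$,
\[
\langle x|G|x\rangle=-\frac{\Omega^2}4\sum_j\frac1{\Delta_j(x)},
\]
where $\Delta_j$ is the change of $K$ when spin $j$ is flipped.

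Denote the two qubit values by $q,q'$. The conditional phase is $\theta=\sum_{q,q'}(-1)^{q+q'}\int\langle G\rangle dt$. Only terms that involve both qubits contribute to it. In the sum over $j$ this leaves $j=k$, and for either value of $x_k$
\[
\Big|\sum_{q,q'}\frac{(-1)^{q+q'}}{\Delta_k}\Big|=\frac2\mu+\frac{2\mu}{4J^2-\mu^2}\ge\frac2\mu .
\]
For $\alpha=1$, Eq.~(\ref{shape}) gives $\int\Omega^2dt\ge\sqrt n/T$, so that $|\theta|\ge\eta/2-C\sqrt n\,\eta^2\ge\eta/4$. Also $\theta$ is continuous in $\alpha$ and vanishes at $\alpha=0$. Thus $O(n)$ such pulses produce any conditional phase modulo $2\pi$. We choose it so that the total, including the phase acquired in transport, equals $\pi$. This is a controlled-$Z$ gate up to known $z$ rotations. It uses $O(n^{13/2})$ pulses, each of duration $O(n^6/\gamma)$.

Adding the errors, we obtain our second result. Consider any circuit on $m$ qubits made of $\ell$ one-qubit gates and nearest-neighbor controlled-$Z$ gates. On a chain of $L\ge n^2+5n(m+1)$ spins, pulses with $|\Omega|<J$ implement it with an error $\epsilon$ and in a total time $t_{\rm tot}$ such that
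\begin{equation}\label{res2}
\boxed{\ \epsilon\le C(\ell n^7+mL)\,L\,2^{-n},\qquad t_{\rm tot}\le C(\ell n^{13}+mLn^{3/2})/\gamma .\ }
\end{equation}
Here $\epsilon$ is the error in norm, up to a global phase, for an arbitrary state of the $m$ qubits. It includes phase errors as well as unwanted states. The terms with $mL$ cover the preparation of the register and the final $z$ rotations.

{\it Range of parameters.}
Equation (\ref{res1}) reaches a given ${\cal P}$ with $n=O(\log(L/{\cal P}))$, provided that this $n$ is less than $L$. Choosing $|\delta\omega|=(4n+1)J$, we see that it suffices to have
\[
|\delta\omega|/J=O\big(\log(L/{\cal P})\big),\qquad JT=O\big(\log^{3/2}(L/{\cal P})\big).
\]
By contrast, Eq.~(\ref{old}) requires the product of these two quantities to grow as $\sqrt{L/{\cal P}}$.

The gradient need not grow at all. By standard results on Diophantine approximation, $J/\gamma=O(n)$ if $\delta\omega/J$ is a quadratic irrational, and $J/\gamma=O(n^2)$ for almost every ratio, with constants that depend on the ratio. For any such fixed gradient, Eq.~(\ref{res2}) reaches the error $\epsilon$ with $n=O(\log(\ell m/\epsilon))$, with $O(n(m+n))$ spins, and with a time $O(n^{15}/J)$ per gate. No measurements are used.

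The rf phases and pulse areas are found from $G$. Terms with $|A|>n$ never feed back into $G$ in Eq.~(\ref{step}). The calculation therefore involves matrices of dimension at most $2^{n+2}$, which is polynomial in the size of the problem and the inverse error, in place of $2^L$.

These results have several limitations. They are asymptotic: the constants and exponents are large and not optimized, and we claim no advantage for a short chain such as $L=10$. For a rational $\delta\omega/J$ they apply only up to the order at which $\gamma$ vanishes. Equation (\ref{res2}) concerns the encoded qubits and does not cover all $2^L$ states of the chain. Finally, as in Ref.~\cite{BDKT}, the Hamiltonian (\ref{H}) is taken to be exact, so that decoherence and uncertainty in the parameters are not included.

\end{document}
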